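# The Complexity of Arbitrariness in Abductive Logic Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroprese, Trubitsyna, Truszczyński and Zumpano introduced the degree of arbitrariness of an abductive explanation. For stratified programs and degree 0, they showed that verification is coNP-complete and existence is $\Sigma_2^P$-complete. We extend this classification to normal and disjunctive programs, all four of their notions of explanation, and every bound on the degree. Existence becomes complete for the second, third or fourth level of the polynomial hierarchy. If the bound is written in binary, it is complete for the same level of the exponential hierarchy, even for a fixed program. We also show that the original lower bounds already hold for one non-recursive Horn rule without integrity constraints, a case previously claimed to be tractable. These results answer both complexity questions left open in that paper.

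## 1. Setting

We follow [2]. There are infinitely many constants and no function symbols. Finitely many predicates are *abducible*, and a *database* is a finite set of ground atoms over them. An *observation* $O$ is a finite set of ground non-abducible atoms.

A *theory* $(R,\mathcal C)$ consists of a finite program $R$ with no abducible predicate in a rule head, and a finite set $\mathcal C$ of first-order integrity constraints. Programs are read under the stable-model semantics. As in [1], they are safe: every variable of a rule occurs in a positive body atom. *Normal* programs allow arbitrary negation, and *disjunctive* programs also allow disjunctive heads.

A database $I$ *agrees* with $O$ in one of four senses, according to the stable models of $R\cup I$.

- **Type A:** a stable model exists, and all stable models satisfy $\mathcal C$ and $O$.
- **Type B:** some stable model satisfies $\mathcal C$, and all satisfy $O$.
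- **Type C:** some stable model satisfies $\mathcal C$, and all that do also satisfy $O$.
- **Type D:** some stable model satisfies $\mathcal C$ and $O$.

In [2], the existence condition of type C is stated in the text following its definition. For stratified programs the four types coincide.

Given a database $B$, an *explanation* is a pair $\Delta=(E,F)$ of disjoint databases such that $F\subseteq B$ and $(B\cup E)\setminus F$ agrees with $O$.

An *occurrence* is an atom of $E$ together with one of its argument positions. Let $\xi$ be a constant absent from $R,\mathcal C,B,O,E$. A nonempty set of occurrences of one constant is *free* if replacing those occurrences by $\xi$ again gives an explanation. The *degree of arbitrariness* $\delta(\Delta)$ is the largest number of pairwise disjoint free sets; disjointness is called independence in [2]. An explanation of degree 0 is *constrained*.

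For a fixed theory, consider the following problems. Both $B$ and $O$ are always part of the input.

- **Ver:** given $\Delta$ and $k$, is $\Delta$ an explanation with $\delta(\Delta)\le k$?
- **Ex:** given $k$ in unary, is there an explanation of degree at most $k$?
- **Ex$^{\rm bin}$:** the same question, with $k$ in binary.
- **Min:** given $\Delta$, is it an explanation of least possible degree?

We write Ver$_k$ and Ex$_k$ when $k$ is fixed. Completeness for a class of theories means membership for every theory in the class and hardness for some theory, under polynomial-time many-one reductions.

The class $D_j^P$ consists of intersections of a $\Sigma_j^P$ language and a $\Pi_j^P$ language. We write $\Sigma_j^{\rm EXP}=\mathrm{NEXP}^{\Sigma_{j-1}^P}$, the analogue of $\Sigma_j^P$ for time $2^{\mathrm{poly}(n)}$.

## 2. Previous and new results

### Previous results

Constrainedness originates in work on view updates [1]. The best complexity results I know for the present framework are those of [2], which concern only $k=0$.

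- For stratified theories, Ver$_0$ is in coNP and Ex$_0$ is in $\Sigma_2^P$ [2, Theorem 3].
- These bounds are attained in the presence of any one of negation, recursion or integrity constraints [2, Theorems 4–6].
- When all three are absent, both problems are claimed to be in P [2, Theorem 7].

That paper leaves two complexity questions open. One concerns arbitrary programs. The other concerns non-recursive Horn programs whose constraints mention only abducible predicates.

Later work [3] computes constrained explanations for a special class of theories by translation to disjunctive programs. The classical complexity results for abduction from logic programs [7] do not concern arbitrariness.

### New results

**Theorem 1.** *Each problem is complete for the class shown. The entries for Ver and Ex also hold for Ver$_k$ and Ex$_k$, for every fixed $k\ge0$.*

| Row | Theories | Type | $\ell$ | Ver | Ex | Min | Ex$^{\rm bin}$ |
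|---|---|---|---|---|---|---|---|
| 1 | Horn, $\mathcal C=\emptyset$ | any | 1 | coNP | $\Sigma_2^P$ | $\Pi_2^P$ | $\Sigma_2^P$ |
| 2 | stratified | any | 1 | coNP | $\Sigma_2^P$ | $\Pi_2^P$ | $\Sigma_2^{\rm EXP}$ |
| 3 | normal | D | 1 | $D_1^P$ | $\Sigma_2^P$ | $\Pi_2^P$ | $\Sigma_2^{\rm EXP}$ |
| 4 | normal | A, B, C | 2 | $\Pi_2^P$ | $\Sigma_3^P$ | $\Pi_3^P$ | $\Sigma_3^{\rm EXP}$ |
| 5 | disjunctive | D | 2 | $D_2^P$ | $\Sigma_3^P$ | $\Pi_3^P$ | $\Sigma_3^{\rm EXP}$ |
| 6 | disjunctive | A, B, C | 3 | $\Pi_3^P$ | $\Sigma_4^P$ | $\Pi_4^P$ | $\Sigma_4^{\rm EXP}$ |

*All lower bounds hold without integrity constraints. In row 1 they hold for non-recursive programs. In rows 2–6, those outside the last column hold for a fixed one-atom observation.*

The number $\ell$ is notation for the proofs. Rows 3–6 answer the open question about arbitrary programs. The next theorem answers the other question.

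**Theorem 2.** *Ver$_0$ is coNP-complete and Ex$_0$ is $\Sigma_2^P$-complete in each of the following cases.*

*(a) There are no constraints, $m$ and $c$ are abducible, and the program is the single rule*
$$h(S,V',U)\leftarrow m(S,V',T'),\ m(S,V,T),\ c(V,K),\ c(U,K).\tag{1}$$

*(b) The observation is one fixed atom, and the theory, given in Section 4, has one non-recursive Horn rule and two constraints that mention only abducible predicates.*

Part (a) shows that none of the three sources of hardness identified in [2] is needed. It also shows that **Theorem 7 of [2] is false as stated unless P = NP**. The proof there bounds the size of a derivation of one observed atom, whereas the input observation is an arbitrary set. The claim does hold for observations of bounded size (Proposition 7).

**Theorem 3.** *If the theory is part of the input, Ex$_0$ is $\Sigma_{\ell+1}^{\rm EXP}$-complete in rows 2–6.*

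### Tools and credit

From [2] we take the idea of encoding a truth assignment by the set of occurrences of a constant that get replaced. The reductions in [2] put non-abducible, hence unchangeable, facts in the input. In ours, every fact of $B$ is abducible, so we must also stop an explanation from rewriting the encoded instance.

We use the saturation technique of Eiter and Gottlob [6] and the method of succinct instances [8, 10]. We also use these standard facts.

- The unique stable model of a ground stratified program is computable in polynomial time. Checking a stable model is in P for ground normal programs and in coNP for ground disjunctive programs [5].
- If the head predicates of each layer of a program do not occur in earlier layers, its stable models can be computed layer by layer [9].
- Safe stratified programs can express active-domain first-order queries and transitive closure [4].
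- Quantified Boolean formulas with $j$ alternating blocks are $\Sigma_j^P$-complete or $\Pi_j^P$-complete, according to the first quantifier. For the prefix $\exists\forall$, a DNF matrix suffices [11].

## 3. Upper bounds

Call a constant *new* if it does not occur in $R,\mathcal C,B,O$. Permuting the new constants preserves explanations and their degrees.

**Lemma 4.** *An explanation of degree at most $k$ contains at most $k$ new constants.*

*Proof.* The set of all occurrences of a new constant is free, since replacing it by $\xi$ is just a renaming. These sets are pairwise disjoint. ∎

**Agreement.** For fixed safe $R$, the relevant grounding of $R\cup I$ has polynomial size. Constraints can be checked in polynomial time although the domain is infinite. For a sentence of quantifier rank $q$, it suffices to use the constants in the model and the sentence together with $q$ others, since all other constants are indistinguishable.

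Now consider the test "some stable model satisfies a given Boolean combination of $\mathcal C$ and $O$". It is in P, NP and $\Sigma_2^P$ for stratified, normal and disjunctive programs, respectively. Type D is one such test. Each of types A–C is the conjunction of one test and the negation of another. So agreement is in $\Sigma_\ell^P$ in rows 3 and 5, and in $\Delta_\ell^P$ in the other rows, where $\Delta_1^P=\mathrm P$.

**Ver.** For an explanation $\Delta$, the condition $\delta(\Delta)>k$ is in $\Sigma_\ell^P$. It is false if $E$ has at most $k$ occurrences. Otherwise, guess $k+1$ disjoint nonempty sets, each consisting of occurrences of one constant, and verify agreement after each replacement. Hence Ver is in $D_\ell^P$ in rows 3 and 5, and in $\Pi_\ell^P$ in the other rows.

**Ex.** By Lemma 4, we may fix $k$ new constants and use no others. There are then polynomially many possible atoms. Guess $\Delta$ and decide Ver with a $\Sigma_\ell^P$ oracle. This puts Ex in $\Sigma_{\ell+1}^P$.

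**Min.** An instance is negative iff $\Delta$ is not an explanation, or there is a $k$ such that $\delta(\Delta)>k$ and $(B,O,k)$ is a positive instance of Ex. Such a $k$ is smaller than the number of occurrences in $E$. So the complement of Min is in $\Sigma_{\ell+1}^P$.

**Ex$^{\rm bin}$.** Rewriting $k$ in unary gives membership in $\Sigma_{\ell+1}^{\rm EXP}$.

In row 1, identifying all new constants of an explanation with one another preserves Horn derivations, and so gives an explanation. Thus, if any explanation exists, there is one with at most $q$ occurrences, for a bound $q$ polynomial in $|B|+|O|$. Its degree is at most $q$. Replacing $k$ by $\min(k,q)$ gives membership in $\Sigma_2^P$.

**Theorem 3.** When the theory is part of the input, the set of possible atoms and the grounding have at most exponential size. Constraints can be evaluated in exponential time. The algorithm for Ex therefore gives membership in $\Sigma_{\ell+1}^{\rm EXP}$.

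## 4. One Horn rule is enough

Let $\psi(X,Y)$ be a CNF formula. Deciding whether some assignment $\alpha$ to $X$ makes $\psi(\alpha,Y)$ unsatisfiable is $\Sigma_2^P$-complete. For $X=\emptyset$ it is coNP-complete. In this section, an assignment is identified with its set of true literals.

### A colouring problem

The *nodes* are the literals over $X\cup Y$ and two further constants $t,f$. Let $N_Y$ be the set of literals over $Y$. Read $c(u,z)$ as "node $u$ has colour $z$". A node may have any number of colours, including none.

A *requirement* is a pair $(S,u)$, where $S$ is a nonempty set of nodes and $u$ is a node. It is *met* if $u$ shares a colour with some member of $S$. We use the following requirements.

- (R1) $(\{x,\bar x\},t)$ for each $x\in X$.
- (R2) $(\{t,f\},u)$ for each $u\in N_Y\cup\{f\}$.
- (R3) $(\{y,\bar y\},f)$ for each $y\in Y$.
- (R4) $(\kappa\cup\{f\},t)$ for each clause $\kappa$ of $\psi$.

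Name each of these sets $S$ by a constant, and let $0$ be another constant. Let $\Gamma$ consist of the triples $(S,v,u)$ such that $(S,u)$ is a requirement and $v\in S$.

**Instance for (a).** Put
$$B=\{m(S,v,0):(S,v,u)\in\Gamma\}\cup\{c(t,0)\},\qquad O=\{h(\tau):\tau\in\Gamma\}.$$

**Instance for (b).** The abducible predicates are $d/6$ and $c/2$. The program is
$$\mathit{goal}\leftarrow d(P,P',S,V,U,T),$$
and $O=\{\mathit{goal}\}$. The constraints are the universal closures of
$$d(P,P',S,V,U,T)\ \to\ d(P',\ast,\ast,\ast,\ast,\ast),$$
$$d(P,P',S,V,U,T)\ \to\ \exists V',K\,\big(d(\ast,\ast,S,V',\ast,\ast)\wedge c(V',K)\wedge c(U,K)\big).$$
Each $\ast$ is a distinct variable, existentially quantified in the conclusion. List $\Gamma$ as $\tau_0,\dots,\tau_{p-1}$, take distinct constants $i_0,\dots,i_{p-1}$, and put
$$B=\{d(i_r,i_{(r+1)\bmod p},\tau_r,0):0\le r<p\}\cup\{c(t,0)\}.$$

Call the $m$-atoms in (a) and the $d$-atoms in (b) *structural*. In both cases, a database with the same structural atoms as $B$ agrees with $O$ iff it meets all requirements.

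For an assignment $\alpha$ to $X$, let
$$E_\alpha=\{c(u,0):u\in\alpha\cup N_Y\cup\{f\}\}.$$
Together with $c(t,0)$, these atoms meet (R1)–(R4). So $(E_\alpha,\emptyset)$ is an explanation.

**Lemma 5.** *Every constrained explanation is $(E_\alpha,\emptyset)$ for some $\alpha$.*

*Proof.* Let $(E,F)$ be constrained.

*Step 1: structural atoms are unchanged.* Agreement does not depend on the last argument of a structural atom. If $E$ contained such an atom, its last occurrence would be a free singleton. So none is inserted.

In (a), observing $h(S,v,u)$ requires some atom $m(S,v,\cdot)$, so none is deleted. In (b), *goal* requires one $d$-atom to remain. The first constraint then forces its successor to remain, and so on around the cycle.

*Step 2: no insertion is redundant.* Suppose that $e\in E$ belongs to $B$, or that all requirements are met without $e$. Adding colours cannot violate a requirement, so any single occurrence in $e$ would be free. Thus there is no such $e$.

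*Step 3: $F=\emptyset$ and every colour is $0$.* By (R2), the node $f$ has a colour, so $E\ne\emptyset$. Let $z$ be any colour used in $E$. If $z\ne0$ or $c(t,0)\in F$, then no $c$-atom of $B\setminus F$ has colour $z$. Replacing $z$ by $\xi$ in all second positions of $E$ then preserves which nodes share a colour. This would be a free set. Hence $z=0$ and $F=\emptyset$.

*Step 4.* By (R1) and (R2), $E$ contains some $E_\alpha$. By Step 2, it equals $E_\alpha$. ∎

**Lemma 6.** *$(E_\alpha,\emptyset)$ is constrained iff $\psi(\alpha,Y)$ is unsatisfiable.*

*Proof.* Replacing a node by $\xi$ removes its only colour, which violates (R1) or (R2). So a free set consists of occurrences of $0$. The replacement recolours a nonempty set $J\subseteq\alpha\cup N_Y\cup\{f\}$ with $\xi$.

After recolouring, (R1) holds iff $J\cap\alpha=\emptyset$. Assume this. If $f\notin J$, then some literal of $N_Y$ lies in $J$ and violates (R2). If $f\in J$, then (R2) holds. In that case:

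- (R3) says that $N_Y\setminus J$ contains no complementary pair;
- (R4) says that every clause meets $\alpha\cup(N_Y\setminus J)$.

A set $J$ with these properties exists iff $\psi(\alpha,Y)$ is satisfiable. ∎

Lemmas 5 and 6 give $\Sigma_2^P$-hardness of Ex$_0$. Lemma 6 with $X=\emptyset$ gives coNP-hardness of Ver$_0$. Together with Section 3, this proves Theorem 2.

### What remains tractable

The proof of [2, Theorem 7] also assumes that a constrained explanation stays constrained when its deletions are dropped. This can fail. Take the rules $g\leftarrow p(V),q(V)$ and $g\leftarrow p(V),r$, with $B=\{q(a),r\}$ and $O=\{g\}$. Then $(\{p(a)\},\{r\})$ is constrained, but $(\{p(a)\},\emptyset)$ is not. The following repairs that argument.

**Proposition 7.** *For a fixed non-recursive Horn program, no constraints and observations of bounded size, Ver$_0$ and Ex$_0$ are in P.*

*Proof.* There is a constant $s$ such that every agreeing database has an agreeing subset of size at most $s$. Let $(E,F)$ be constrained, and let $I_0$ be such a subset of $(B\cup E)\setminus F$.

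Every atom of $E$ of positive arity lies in $I_0$, since otherwise each of its occurrences is free. So verification can reject if there are more than $s$ such atoms, and otherwise test constantly many replacements.

The pair $(E\cap I_0,B\setminus I_0)$ is an explanation whose resulting database is $I_0$. By monotonicity, a set free for it is free for $(E,F)$, so it is constrained. For existence, it therefore suffices to try the pairs with $|E|\le s$, $|B\setminus F|\le s$ and no new constants. There are polynomially many. ∎

## 5. Arbitrary programs

We treat rows 2–6 together. From now on, an assignment is identified with its set of true variables.

### 5.1 The source problem

Let $\varphi$ be a circuit of binary AND and OR gates whose inputs are literals. Each row has its own shape of formula $\Phi(X,Y)$:

| Row | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\Phi$ | $\varphi$ | $\exists Z\,\varphi$ | $\neg\exists Z\,\varphi$ | $\exists Z\forall W\,\varphi$ | $\neg\exists Z\forall W\,\varphi$ |

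Call $\alpha\subseteq X$ *isolating* if $\Phi(\alpha,\emptyset)$ is true and $\Phi(\alpha,\beta)$ is false for every nonempty $\beta\subseteq Y$.

The *nodes* of $\Phi$ are its literals and gates. Seven relations on nodes *describe* $\Phi$:

- `x`, `y`, `z`, `w` list the pairs $(v,\bar v)$ for the variables of each block;
- `and`, `or` list each gate with its two inputs;
- `out` contains the output node.

In a *succinct* description, nodes are $n$-bit strings and the seven relations are given by Boolean circuits. Unused strings occur in no relation.

**Lemma 8.** *In each of rows 2–6:*

1. *Deciding whether an isolating assignment exists is $\Sigma_{\ell+1}^P$-hard.*
2. *For $X=\emptyset$, this problem is hard for the class in the Ver column.*
3. *For succinct descriptions, it is $\Sigma_{\ell+1}^{\rm EXP}$-hard.*

*Proof.* Let $\Psi(X,Y')$ have the shape of the row, with matrix $\psi$. Inspection of the five shapes shows that $\exists X\forall Y'\,\neg\Psi$ is a general sentence with $\ell+1$ alternating blocks. In rows 3 and 5, the block $Z$ merges with $Y'$.

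Put $Y=Y'\cup\{y_0\}$, let $\varepsilon$ say that all variables of $Y$ are false, and set
$$\Phi=\varepsilon\vee(y_0\wedge\Psi).\tag{2}$$
This has the required shape. Its matrix is $\varepsilon\vee(y_0\wedge\psi)$ in rows 2, 3 and 5, and $\neg\varepsilon\wedge(\neg y_0\vee\psi)$ in rows 4 and 6. An assignment $\alpha$ is isolating iff $\forall Y'\,\neg\Psi(\alpha,Y')$. This proves part 1, and part 2 in rows 2, 4 and 6.

For part 2 in rows 3 and 5, take two sentences $\Psi_1,\Psi_2$ of the row's shape, with the same quantified variables and matrices $\psi_1,\psi_2$. Let $Y=\{y\}$ and $\varphi=(\neg y\wedge\psi_1)\vee(y\wedge\psi_2)$. The empty assignment is isolating iff $\Psi_1$ is true and $\Psi_2$ is false. This is $D_\ell^P$-hard.

For part 3, membership of a word $u$ in a $\Sigma_{\ell+1}^{\rm EXP}$ language is expressed by $\ell+1$ alternating blocks of $2^{\mathrm{poly}(|u|)}$ bits, followed by a deterministic exponential-time test. Incorporate modification (2) into that test. Take its Cook–Levin tableau circuit, computing each wire together with its complement so that negations occur only at inputs. The gate types and wiring are computable in time polynomial in $|u|$ from binary node names. Converting these computations into circuits gives a succinct description in polynomial time. ∎

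### 5.2 An evaluator

We use abducible predicates `a/1` and `b/2`. A database is *admissible* for $\Phi$ if all arguments of its `a`-atoms lie in $X$, and the set of first arguments of its `b`-atoms is exactly $Y$. It then determines the assignments
$$\alpha=\{v:a(v)\text{ is present}\},\qquad\beta=\{v\in Y:b(v,0)\text{ is absent}\}.$$

In every row, the program *Eval* contains:

```
tr(V) ← a(V).
tr(N) ← x(V,N), not a(V).
tr(V) ← y(V,N), not b(V,0).
tr(N) ← y(V,N), b(V,0).
tr(G) ← and(G,G1,G2), tr(G1), tr(G2).
tr(G) ← or(G,G1,G2), tr(G1).
tr(G) ← or(G,G1,G2), tr(G2).
yes   ← out(G), tr(G).
```

In rows 3–6, add:

```
on(V)  ← z(V,N), not off(V).
off(V) ← z(V,N), not on(V).
tr(V)  ← on(V).
tr(N)  ← z(V,N), off(V).
```

In rows 5 and 6, add:

```
tr(V) ∨ tr(N) ← w(V,N).
tr(V) ← w(V,N), yes.
tr(N) ← w(V,N), yes.
```

Finally, add `goal ← yes, not bad` in rows 2, 3 and 5, and `goal ← not yes, not bad` in rows 4 and 6.

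**Lemma 9.** *Let $Q$ be a stratified program that defines the seven description relations and `bad`, and does not mention the head predicates of Eval. Let $R=Q\cup\mathit{Eval}$ and $\mathcal C=\emptyset$. For every database $I$:*

1. *$R\cup I$ has a stable model.*
2. *If $Q\cup I$ derives `bad`, then $I$ does not agree with $\{\mathit{goal}\}$.*
3. *Suppose `bad` is not derived, the relations describe $\Phi$, and $I$ is admissible. Then $I$ agrees with $\{\mathit{goal}\}$ iff $\Phi(\alpha,\beta)$ is true.*

*Proof.* Evaluate four layers in order: $Q\cup I$, the rules for `on` and `off`, the rules for `tr` and `yes`, and the rule for `goal`. The first has one stable model. The second chooses an arbitrary subset of the first column of `z`. Once these are fixed, the third is negation-free, so its stable models are its minimal models, and at least one exists. The fourth extends each of them uniquely. This gives parts 1 and 2.

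For part 3, the second layer chooses an assignment $\gamma\subseteq Z$. In rows 2–4, the third layer evaluates the circuit, so it derives `yes` iff $\varphi(\alpha,\beta,\gamma)$ is true.

In rows 5 and 6, we claim that each minimal model contains `yes` iff $\forall W\,\varphi(\alpha,\beta,\gamma,W)$. Every model marks with `tr` all the true literals of some assignment to $W$. So if the universal statement holds, every model contains `yes`. If it fails, evaluating the circuit at a falsifying assignment gives a model $M$ without `yes`. Any model with `yes` marks all literals over $W$. It therefore properly contains $M$ and is not minimal. This proves the claim.

Since stable models exist and there are no constraints, type D asks that some stable model contain `goal`, while types A–C ask that all do. In each row, this is exactly $\Phi(\alpha,\beta)$. ∎

### 5.3 Protecting the instance

A *ring* is a relation of the form
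$$\{(i_r,i_{(r+1)\bmod p},\tau_r):0\le r<p\},$$
where $p\ge1$, the $i_r$ are distinct, and each $\tau_r$ is a 4-tuple. A ring stores a list of facts of arity at most three: each $\tau_r$ consists of a predicate tag and the arguments, padded with $0$.

We need two properties.

- No ring properly contains another, since a cycle contains no shorter cycle.
- A stratified program can test whether a relation is a ring. The relation must be nonempty, its first column must be a key, and the directed graph formed by its first two columns must be strongly connected.

Let `d/7` be abducible. The fixed program $Q$ defines `o/6` by projecting away the last argument of `d`, and reads the seven description relations from `o` by their tags. It derives `bad` iff `o` is not a ring or the database is not admissible. Here $X$ and $Y$ are the first columns of `x` and `y`.

Given $\Phi$, name its nodes by constants other than $0$, and let $L$ be a ring storing its description. Put
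$$R=Q\cup\mathit{Eval},\qquad B=\{d(\tau,0):\tau\in L\},\qquad O=\{\mathit{goal}\}.$$
For $\alpha\subseteq X$, let
$$\Delta_\alpha=\big(\{a(v):v\in\alpha\}\cup\{b(v,0):v\in Y\},\ \emptyset\big).$$

**Lemma 10.** *The constrained explanations are exactly the $\Delta_\alpha$ with $\alpha$ isolating.*

*Proof.* Let $(E,F)$ be constrained. It inserts no `d`-atom, since the last occurrence in that atom would be free. Thus `o` is contained in $L$. As `bad` is not derived, `o` is a ring. Hence it equals $L$, and $F=\emptyset$.

The resulting database is admissible. If $b(v,z)\in E$ with $z\ne0$, replacing this $z$ by $\xi$ preserves admissibility, $\alpha$ and $\beta$. By Lemma 9, that occurrence would be free. So every `b`-atom has second argument $0$, and $(E,F)=\Delta_\alpha$ for some $\alpha$.

Now take any $\alpha$. By Lemma 9, $\Delta_\alpha$ is an explanation iff $\Phi(\alpha,\emptyset)$ holds. Replacing the name of a variable by $\xi$ destroys admissibility. Every other replacement changes $b(v,0)$ to $b(v,\xi)$ for the $v$ in a nonempty set $\beta\subseteq Y$. The result is an explanation iff $\Phi(\alpha,\beta)$ holds. So $\Delta_\alpha$ is a constrained explanation iff $\alpha$ is isolating. ∎

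Lemmas 8 and 10 give the lower bounds for Ex$_0$ in rows 2–6. Taking $X=\emptyset$ and the candidate $\Delta_\emptyset$ gives those for Ver$_0$.

## 6. Positive degrees and minimum degree

Start with the reduction of Theorem 2(a) in row 1, and with that of Section 5 in the other rows.

**Fixed $k\ge1$.** Add a new abducible predicate $\mathit{pad}$ of arity $k$. Put $\mathit{pad}(T_1,\dots,T_k)$, with distinct unused variables, in the body of the rule for $h$ or *goal*. The new explanations are exactly the pairs $(E\cup H,F)$ in which $(E,F)$ is an old explanation and $H$ is a finite nonempty set of *pad*-atoms. Moreover,
$$\delta(E\cup H,F)=\delta(E,F)+k|H|.$$

Indeed, each of the $k|H|$ occurrences in $H$ is a free singleton, and a set of occurrences in $E$ is free iff it was free before. Conversely, at most $k|H|$ members of a disjoint family can contain an occurrence in $H$.

Thus the new degree is at most $k$ iff $|H|=1$ and $(E,F)$ is constrained. This transfers the lower bounds to Ver$_k$ and Ex$_k$. The lower bounds for Ver, for Ex, and for Ex$^{\rm bin}$ in row 1 follow from the case $k=0$.

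**Min.** Return to the unpadded programs and add an abducible predicate $e/1$. In rows 2–6, add the rule $\mathit{goal}\leftarrow e(T)$. In row 1, add
$$h(S,V,U)\leftarrow e(T),\ m(S,V,T'),\ m(S',U,T'').$$

Then $\Delta^*=(\{e(0)\},\emptyset)$ is an explanation of degree 1. In rows 2–6 this uses the existence of stable models from Lemma 9. In row 1 it uses the fact that every node belongs to one of the sets $S$.

Every explanation that inserts an $e$-atom has positive degree. The other explanations, and their degrees, are unchanged. So $\Delta^*$ has minimum degree iff the original instance has no constrained explanation. Hence Min is $\Pi_{\ell+1}^P$-hard.

## 7. The exponential lower bounds

### 7.1 A binary bound and a fixed program

We reduce from the succinct problem of Lemma 8(3), with $n$-bit nodes, and set $k=2^n$. Every explanation will have to supply names for all $2^n$ strings. Each name costs one unit of arbitrariness, so the names use the whole budget.

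Put the seven describing circuits in negation normal form. Let $L$ be a ring storing the bit positions $1,\dots,n$ and these circuits. A fixed set of tags suffices: an input literal is specified by its sign, one of at most three arguments, and a bit position. Put
$$B=\{d(\tau,0):\tau\in L\},\qquad O=\{\mathit{goal}\}\cup\{o(\tau):\tau\in L\}.$$

Add abducible predicates `name/1` and `one/2`. A *name* is a constant $v$ for which `name(v)` is present. Its *address* is the set of positions $i$ for which `one(v,i)` is present, viewed as a bit string.

A fixed stratified program $Q'$ defines `o` as before and evaluates the stored circuits on the addresses of all triples of names. It uses a predicate `val(G,V1,V2,V3)`. A literal reading bit $i$ of argument $s$ is evaluated by `one(Vs,i)` or its negation. AND and OR gates are evaluated by positive recursion, as in *Eval*. The output gates then define the seven description relations on names.

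The program $Q'$ derives `bad` unless all of the following hold.

1. The relation `o` is a ring.
2. Every `one`-atom consists of a name and a stored position, and the address map is a bijection from the names to the sets of stored positions.
3. The database is admissible.

Condition 2 is first-order. Bijectivity says that a name exists, that distinct names have distinct addresses, and that flipping any one bit of an address gives another address.

Let $R=Q'\cup\mathit{Eval}$. The observation forces `o` to contain $L$, and condition 1 then forces equality. By Lemma 9, identifying names with their addresses, we obtain:

> **(∗)** A database agrees with $O$ iff `o` equals $L$, conditions 2 and 3 hold, and $\Phi(\alpha,\beta)$ is true.

**Lemma 11.** *An explanation of degree at most $2^n$ exists iff $\Phi$ has an isolating assignment.*

*Proof.* Let $(E,F)$ be an explanation of degree at most $2^n$. By (∗), it has exactly $2^n$ names. All `name`-, `one`-, `a`- and `b`-atoms belong to $E$, since $B$ has none.

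For a name $v$, take all its occurrences as the first argument of these atoms. Replacing them by $\xi$ preserves the conditions in (∗), even if $v$ also occurs in other positions. This gives $2^n$ disjoint free sets. Consequently, no set of second-argument occurrences in `b`-atoms is free.

As in Lemma 10, a second argument other than $0$ would be a free singleton. So the `b`-atoms are exactly the $b(v,0)$ with $v\in Y$, and $\Phi(\alpha,\emptyset)$ holds. No nonempty set of these zeros is free, so $\Phi(\alpha,\beta)$ fails for every nonempty $\beta$. Thus $\alpha$ is isolating.

Conversely, let $\alpha$ be isolating. Choose $2^n$ new constants as names. Insert the `name`- and `one`-atoms that give them distinct addresses, together with the atoms of $\Delta_\alpha$. Delete nothing. By (∗), this is an explanation. Its constants are of three kinds.

- Replacing occurrences of a position violates condition 2.
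- No set of occurrences of $0$ is free, because $\alpha$ is isolating.
- A free set of occurrences of a name $v$ must include the occurrence in `name(v)`. Otherwise $\xi$ would be the first argument of a `one`-, `a`- or `b`-atom without being a name, violating condition 2 or 3.

A disjoint family of free sets therefore has at most one member per name, so the degree is at most $2^n$. ∎

The program is fixed, $B$ and $O$ have polynomial size, and $k$ has $n+1$ bits. Hence Ex$^{\rm bin}$ is $\Sigma_{\ell+1}^{\rm EXP}$-hard in rows 2–6. This completes the proof of Theorem 1.

### 7.2 The theory as input

Again take a succinct $\Phi$. Represent each node by an $n$-tuple over two constants different from $0$. In *Eval*, replace every node variable by an $n$-tuple of variables. Thus `a` has arity $n$ and `b` has arity $n+1$, and they are the only abducible predicates.

A stratified program $Q''$ of polynomial size defines the seven description relations directly. It uses one predicate of arity at most $3n$ for each gate of the describing circuits. It derives `bad` iff the database is inadmissible. Take $B=\emptyset$ and $O=\{\mathit{goal}\}$.

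Lemma 9 holds with tuples in place of nodes. The description no longer depends on the database, so the first paragraph of the proof of Lemma 10 is not needed. The rest of that proof applies, because putting $\xi$ anywhere in a node tuple destroys admissibility. So a constrained explanation exists iff $\Phi$ has an isolating assignment. Lemma 8(3) and the upper bound of Section 3 prove Theorem 3. ∎
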